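\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathsf E}
\newcommand{\bb}{\mathfrak b}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\title[Eigenvalues and outliers of a polynomial in random matrices]{Optimal localization of the eigenvalues and outliers of a polynomial in large independent random matrices}
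\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Z$ be a selfadjoint polynomial in independent $N\times N$ Haar unitaries and arbitrary deterministic matrices of bounded norm. We show that, for every $j$, the $j$th eigenvalue of $Z$ lies within $O(N^{-1/2})$ of the $j$th quantile of the associated free model, with Gaussian tails. This rate is optimal. We then describe the outliers of a polynomial in any number of independent unitarily invariant matrices, all of which may have spikes. When there are $r$ spikes, we obtain the locations of the outliers with the optimal precision $O(\sqrt{r/N})$, the exact number of outliers in each cluster, and the compression of the corresponding spectral projection to the spike eigenspaces. A qualitative version holds for Wigner matrices. These results extend the theorems of Belinschi, Bercovici and Capitaine, which concern two matrices, allow a fixed number of spikes in one of them, and give no rate.
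\end{abstract}

\maketitle

\section{Introduction}

Let $A_N$ and $B_N$ be independent selfadjoint $N\times N$ matrices whose eigenvalue distributions converge to compactly supported measures, and suppose that $B_N$ is either unitarily invariant or a normalized Wigner matrix. An eigenvalue of $A_N$ or $B_N$ outside the support of its limiting distribution is called a \emph{spike}. Spikes can create \emph{outliers} of a selfadjoint polynomial $P(A_N,B_N)$, that is, eigenvalues which stay away from its limiting spectrum. Belinschi, Bercovici and Capitaine \cite[Theorems 6.1 and 6.3]{BBC} determined these outliers, and the relation between their eigenvectors and those of the spikes, under the following restrictions:
\begin{enumerate}
\item[(a)] only $A_N$ has spikes;
\item[(b)] the number and the values of the spikes do not depend on $N$, and the other eigenvalues approach the limiting supports uniformly;
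\item[(c)] for the statement on eigenvectors, the spikes are distinct and $B_N$ is unitarily invariant.
\end{enumerate}
Their conclusions are limit statements, valid at a fixed distance from the limiting spectrum.

In this paper we remove these restrictions and, for unitarily invariant matrices, we find the optimal rate. The principal result does not distinguish between spikes and other eigenvalues. Let $Z$ be a selfadjoint polynomial in independent Haar unitaries and deterministic matrices of norm at most $K$, and let $z$ be the operator obtained when the random unitaries are replaced by free Haar unitaries. Denote by $\lambda_j(Z)$ the $j$th largest eigenvalue of $Z$, and by $\rho_j(z)$ the point which has mass $(j-\frac12)/N$ to its right in the distribution of $z$. We prove that
\begin{equation}\label{intro}
\PP\big(|\lambda_j(Z)-\rho_j(z)|\ge t/\sqrt N\big)\le Ce^{-ct^2},\qquad 1\le j\le N,\ t\ge0,
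\end{equation}
where $C$ and $c$ depend only on the polynomial and on $K$. No convergence of the deterministic matrices and no regularity of the distribution of $z$ is assumed. The scale $N^{-1/2}$ cannot be improved, and neither can the bound $\sqrt{\log N/N}$ which results for the maximum over $j$.

Inequality \eqref{intro} turns the study of outliers into a deterministic question, which we also answer. To each spike we associate a selfadjoint operator whose isolated eigenvalues are the solutions of the subordination equation of \cite{BBC}. If there are $r$ spikes, distributed in any way among any number of matrices, their contributions add up, with an error $O(\sqrt{r/N})$ in location and no error in multiplicity. For Wigner matrices we obtain the same description of outliers and eigenvectors, for any $o(N)$ spikes, but without a rate.

The study of the phase transition for outliers goes back to \cite{BBP}. Sums and products of unitarily invariant matrices with finitely many spikes are treated in \cite{BBCF}. Thompson \cite{Th} allows, in the same models, a growing number of spikes that accumulate to the limiting supports. For polynomials, Shlyakhtenko \cite{Sh} related outliers to infinitesimal freeness, and C\'ebron, Dahlqvist and Gabriel \cite{CDG} showed that spectral measures in a vector state are governed by conditional freeness. Capitaine \cite{Cap} found the fluctuations of a simple outlier of a polynomial in a Wigner matrix and a diagonal matrix with one spike.

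The closest predecessors of \eqref{intro} are Parraud's quantitative forms of the strong convergence theorem of Collins and Male \cite{CM}. It is shown in \cite{P2} that the spectrum of $Z$ is eventually within $N^{-\alpha}$ of the spectrum of $z$ for every $\alpha<1/2$, and that $\|Z\|$ exceeds $\|z\|$ by $O(N^{-1/2}\log^{3/2}N)$ at most. Inequality \eqref{intro} removes these losses and locates each eigenvalue. Norm bounds for polynomials without deterministic $N\times N$ matrices are in \cite{CGV}, and two-sided bounds for the spectrum of Gaussian matrices are in \cite{BCSV}. Local laws for polynomials \cite{EKN,Ho} require regularity assumptions; where they apply, they can be more precise than any bound valid for all eigenvalues.

Our proof of \eqref{intro} interpolates between random matrices and free operators, an idea due to Collins, Guionnet and Parraud \cite{CGP,P1}. The new ingredient is that the error in the interpolation is the trace of a linear map on $M_N(\C)$ whose \emph{rank is bounded independently of $N$}. This is a consequence of operator-valued subordination. It gives the error $O(N^{-2}|\Im\zeta|^{-3})$ for the expected Cauchy transform at $\zeta$, where \cite{P1} has $O(N^{-2}\log^2N\,|\Im\zeta|^{-5})$.

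\section{Notation and preliminaries}

We write $M_N=M_N(\C)$, and $\|\cdot\|_2$ for the unnormalized Hilbert--Schmidt norm. Noncommutative random variables belong to von Neumann algebras with a faithful normal tracial state $\tau$; on $M_N$ this state is $\frac1N\Tr$. The distribution and the spectrum of a selfadjoint element $x$ are denoted $\mu_x$ and $\sigma(x)$. The norm of a signed measure is the total mass of its variation. For $F\subset\R$ we set $F^\eps=F+[-\eps,\eps]$.

If $T$ is a bounded selfadjoint operator, $n_T(I)$ denotes the rank of the spectral projection $1_I(T)$. For compact intervals $I$ we have Weyl's inequality
\begin{equation}\label{weyl}
n_T(I)\le n_{T'}(I^\eps)\quad\text{if }\|T-T'\|\le\eps.
\end{equation}
Given $N$ and a selfadjoint random variable $z$, we define the quantiles
$$
\rho_j=\rho_j(z)=\min\{x\in\R: N\mu_z((x,\infty))\le j-\tfrac12\},\qquad j=1,\dots,N.
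$$
They belong to $\sigma(z)$, they are $1$-Lipschitz functions of $z$ in the operator norm, and
\begin{equation}\label{quantile}
N\mu_z((\rho_j,\infty))\le j-\tfrac12\le N\mu_z([\rho_j,\infty)).
\end{equation}
A half-open interval of integer length $m$ contains exactly $m$ numbers of the form $j-\frac12$. Hence, if the endpoints of an interval $I$ are not in $\sigma(z)$,
\begin{equation}\label{count}
\#\{j:\rho_j\in I\}=N\mu_z(I)\quad\text{provided that }N\mu_z(I)\in\mathbb Z.
\end{equation}

Equip $\mathrm U(N)^k$ with Haar measure and with the $\ell^2$ sum of the Hilbert--Schmidt metrics. The logarithmic Sobolev inequality of \cite{MM} provides universal constants $C,c>0$ such that, for smooth real $F$ and for real $L$-Lipschitz $F$ respectively,
\begin{equation}\label{conc}
\Var F\le\frac CN\,\E|\nabla F|^2,\qquad \PP(|F-\E F|\ge t)\le2e^{-cNt^2/L^2}.
\end{equation}
We also use the standard fact that $\|f(X)-f(Y)\|_2\le\|f'\|_\infty\|X-Y\|_2$ for selfadjoint matrices $X,Y$.

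\section{Description of the models}\label{models}

Fix $K\ge2$ and $k\ge1$, and let $U=(U_1,\dots,U_k)$ be independent Haar unitaries of size $N$. In the \emph{general model}, $A$ is a finite tuple of deterministic matrices in $M_N$ of norm at most $K$, and $P$ is a selfadjoint polynomial in the components of $U$ and $A$ and their adjoints. Let $\cN$ be the von Neumann algebra generated by free selfadjoint elements $h_1,\dots,h_k$, each uniformly distributed on $[-\pi,\pi]$, and let
$$
\cM=M_N*\cN
$$
be the tracial free product. The elements $u_l=e^{\ii h_l}$ are free Haar unitaries, free from $M_N$. We set
\begin{equation}\label{general}
Z=P(U,A)\in M_N,\qquad z=P(u,A)\in\cM,
\end{equation}
and call $z$ the \emph{free model} of $Z$. The letters $C,c$ denote positive constants which depend only on $K$, on the number of variables, and on the polynomials involved.

The \emph{unitarily invariant model} is the special case
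\begin{equation}\label{invariant}
Z=P(Y_1,\dots,Y_k),\qquad Y_i=U_iA_iU_i^*,
\end{equation}
where $A_1,\dots,A_k$ and $P\in\C\langle X_1,\dots,X_k\rangle$ are selfadjoint. Here $z$ is the value of $P$ at free variables with distributions $\mu_{A_i}$. Our statements are unaffected by a simultaneous conjugation of the $Y_i$, so one may equally take $U_1=I_N$. Random $A_i$ independent of $U$ are handled by conditioning. Thus \eqref{invariant} includes the first model of \cite{BBC}.

In the \emph{Wigner model}, $Z=P(Y_1,\dots,Y_k)$, where $Y_1=A_1$ is deterministic and $Y_2,\dots,Y_k$ are independent normalized Wigner matrices. As in \cite{BBC}, this means that each of them has the form $N^{-1/2}[X_{pq}]_{p,q\le N}$ for an infinite Hermitian array with these properties:
\begin{enumerate}
\item[(X1)] the variables $X_{pp}$, $\sqrt2\,\Re X_{pq}$, $\sqrt2\,\Im X_{pq}$, $p<q$, are independent, with mean $0$ and variance $1$;
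\item[(X2)] $n^{-2}\sum_{p,q\le n}\PP(|X_{pq}|>x)\le K'\PP(|X'|>x)$ for all large $n$ and $x$, where $K'$ is a constant and $\E|X'|^4<\infty$;
\item[(X3)] $\sup_{p<q}\E|X_{pq}|^3<\infty$.
\end{enumerate}
We need the following result of Belinschi and Capitaine \cite[Theorem 1.1 and Lemma 2.1]{BC}.

\begin{thm}\label{BCthm}
Let $Z_N$ be a fixed selfadjoint polynomial in independent normalized Wigner matrices and uniformly bounded deterministic matrices. Let $z_N$ be obtained by replacing the Wigner matrices by a semicircular system free from $M_N$. If a compact interval is at distance bounded below from $\sigma(z_N)$ for large $N$, then almost surely it contains no eigenvalue of $Z_N$ for large $N$. Moreover, the norm of a normalized Wigner matrix has upper limit at most $2$ almost surely.
\end{thm}

\section{Linearization}\label{sec:lin}

We use linear realizations, in the manner of \cite{Sch}, to measure the complexity of elements of $\cM$. Say that $x\in\cM$ has \emph{size at most $n$} if
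$$
x=v^*L^{-1}w,\qquad L=D+D',
$$
where $v,w\in\C^n$, $D\in M_n(M_N)$, $D'\in M_n(\cN)$, and $L$ is invertible in $M_n(\cM)$. No bound is required on the norms of $L$ and $L^{-1}$.

\begin{lemma}\label{size}
Elements of $M_N$ and of $\cN$ have size at most $2$. If $x_1,x_2$ have sizes at most $n_1,n_2$, then $x_1x_2$ and all linear combinations of $x_1,x_2$ have size at most $n_1+n_2$. If $x_1$ is invertible, then $x_1^{-1}$ has size at most $n_1+1$.
\end{lemma}

\begin{proof}
Write $x_j=v_j^*L_j^{-1}w_j$. For linear combinations use $L_1\oplus L_2$. For the other assertions use
$$
\begin{bmatrix}1&-x\\0&1\end{bmatrix},\qquad
\begin{bmatrix}L_1&-w_1v_2^*\\0&L_2\end{bmatrix},\qquad
\begin{bmatrix}0&v_1^*\\w_1&L_1\end{bmatrix}.
$$
The inverses of the first two matrices have upper right corners $x$ and $L_1^{-1}w_1v_2^*L_2^{-1}$. By the Schur complement formula, the third is invertible and the upper left entry of its inverse is $-x_1^{-1}$.
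\end{proof}

To compare our results with those of \cite{BBC}, we also recall the selfadjoint linearization from \cite[Section 4]{BBC}. For $P=P^*\in\C\langle X_1,\dots,X_k\rangle$ there exist selfadjoint $\gamma_0,\dots,\gamma_k\in M_n(\C)$ such that
\begin{equation}\label{lin}
\mathcal L(\zeta,X):=\zeta e_{1,1}-\gamma_0-\sum_i\gamma_i\otimes X_i=Q_1\diag(\zeta-P,I_{n-1})\,Q_2,
\end{equation}
where $Q_1,Q_2$ are invertible in $M_n(\C\langle X_1,\dots,X_k\rangle)$ and independent of $\zeta$, and the $(1,1)$ entry of $\mathcal L^{-1}$ is $(\zeta-P)^{-1}$.

\section{Subordination}

Denote by $\cE:\cM\to M_N$ the trace-preserving conditional expectation, which we apply entrywise to matrices. The algebras $M_m(M_N)$ and $M_m(\cN)$ are free over $M_m(\C)$ \cite{NSS}. Voiculescu's subordination theorem \cite{V} (see also \cite[Section 5]{BBC}) therefore takes the following form.

\begin{thm}\label{subord}
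Let $D\in M_m(M_N)$ and $D'\in M_m(\cN)$ be selfadjoint, let $\eps>0$, and set $R=(\ii\eps+D+D')^{-1}$. Then $\cE[R]$ is invertible and $\cE[R]^{-1}-D\in M_m(\C)\otimes1$.
\end{thm}

The theorem is usually stated for the expectation onto the algebra generated by $M_m(\C)$ and $D$. By freeness, the two expectations agree on $R$. Differentiating with respect to $D$ yields the observation on which this paper rests.

\begin{lemma}\label{rank}
If $x,y\in\cM$ have size at most $n$, then the linear map
$$
\mathcal K:M_N\to M_N,\qquad \mathcal K(X)=\cE[xXy]-\cE[x]\,X\,\cE[y],
$$
has rank at most $16n^2$.
\end{lemma}

\begin{proof}
Let $L_0$ be the direct sum of the two matrices that realize $x$ and $y$, and set $L=\left[\begin{smallmatrix}0&L_0\\L_0^*&0\end{smallmatrix}\right]$ and $m=4n$. Then $L=D+D'$ is invertible, $D\in M_m(M_N)$ and $D'\in M_m(\cN)$ are selfadjoint, and $x=v_1^*L^{-1}w_1$, $y=v_2^*L^{-1}w_2$ for some vectors in $\C^m$.

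Let $R=(\ii\eps+L)^{-1}$. Apply Theorem \ref{subord} to $D+tY$, where $Y\in M_m(M_N)$ is selfadjoint, and differentiate at $t=0$. We obtain
$$
\cE[R]^{-1}\,\cE[RYR]\,\cE[R]^{-1}-Y\in M_m(\C)\otimes1,
$$
and this extends to all $Y$ by linearity. Thus $Y\mapsto\cE[RYR]-\cE[R]Y\cE[R]$ has rank at most $m^2$. The rank cannot increase in the limit $\eps\to0$, so the same is true with $L^{-1}$ in place of $R$. To recover $\mathcal K$, take $Y=w_1v_2^*\otimes X$ and multiply by $v_1^*$ on the left and by $w_2$ on the right.
\end{proof}

Let $e_{p,q}$ be the matrix units of $M_N$, and define a bilinear form on $\cM$ by
$$
\bb(x,y)=\frac1N\sum_{p,q=1}^N\tau(x\,e_{p,q}\,y\,e_{q,p}).
$$
Then $\bb(1,x)=\bb(x,1)=\tau(x)$ for all $x\in\cM$, and $\bb(x,y)=\tau(x)\tau(y)$ for $x,y\in M_N$.

\begin{prop}\label{factor}
If $x,y\in\cM$ have size at most $n$, then
$$
|\bb(x,y)-\tau(x)\tau(y)|\le\frac{32n^2}{N^2}\|x\|\|y\|.
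$$
\end{prop}

\begin{proof}
The difference equals $N^{-2}\sum_{p,q}\Tr(\mathcal K(e_{p,q})e_{p,q}^*)$. The sum is the trace of $\mathcal K$ as an operator on $(M_N,\|\cdot\|_2)$. Since $\cE$ is a contraction on $L^2(\cM)$, this operator has norm at most $2\|x\|\|y\|$. Now use Lemma \ref{rank}.
\end{proof}

\section{The operator associated with a spike}\label{sec:spike}

Fix $P=P^*\in\C\langle X_1,\dots,X_k\rangle$. For $i=1,\dots,k$, let $x_i$ be a selfadjoint operator of norm at most $K$ on a Hilbert space $H_i$ with a distinguished unit vector $\xi_i$, and set $H_i^\circ=\xi_i^\perp$. Consider the free product space \cite{VDN}
$$
\cF=\C\Omega\oplus\bigoplus_{m\ge1}\ \bigoplus_{i_1\ne i_2\ne\cdots\ne i_m}H_{i_1}^\circ\otimes\cdots\otimes H_{i_m}^\circ
$$
with its left representations $\pi_i$ of $B(H_i)$. In the vector state $\Omega$, the operators $\pi_i(x_i)$ are free, and $\pi_i(x_i)$ has the distribution of $x_i$ in the state $\xi_i$.

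Let $\cF_i$ be the closed span of $\Omega$ and of the summands with $i_m\ne i$. This space is invariant for $\pi_j(x_j)$ when $j\ne i$, while $\cF_i\ominus\C\Omega$ is invariant for $\pi_i(x_i)$. For $\theta\in[-K,K]$, let $x^{i,\theta}$ be the $k$-tuple of operators on $\cF_i$ formed by these restrictions, the $i$th one being extended by $\Omega\mapsto\theta\Omega$. This is an instance of the conditionally free product of \cite{BLS}. We define
$$
T(x)=P(\pi_1(x_1),\dots,\pi_k(x_k)),\qquad T_{i,\theta}(x)=P(x^{i,\theta}).
$$
These operators are $C$-Lipschitz functions of $x$ and $\theta$. The tuples $x^{i,\theta}$ and $x^{i,s}$ differ only by $(\theta-s)\Omega\Omega^*$ in the $i$th entry, so $T_{i,\theta}(x)-T_{i,s}(x)$ has rank at most $C$.

\begin{lemma}\label{decomp}
Suppose that, for every $j$, we have $x_j=x_j'\oplus x_j''$ on $H_j=H_j'\oplus H_j''$, where $\xi_j\in H_j'$ and $x_j''$ has an orthonormal basis of eigenvectors. Then
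$$
T(x)=T(x')\oplus T',\qquad T_{i,\theta}(x)=T_{i,\theta}(x')\oplus T''.
$$
Here $T''$ does not depend on $\theta$, and $T',T''$ are unitarily equivalent to direct sums of operators $T_{j,\vartheta}(x')$ with $\vartheta$ an eigenvalue of $x_j''$.
\end{lemma}

\begin{proof}
Choose orthonormal bases of the $H_j^\circ$ that contain the given eigenvectors, and use primes for the spaces built from the $H_j'$. A basis tensor outside $\cF'$ has a leftmost factor $e$ belonging to some $H_j''$, say $x_j''e=\vartheta e$. Let $\chi$ be the possibly empty part of the tensor to the right of $e$. The spaces $\cF_j'\otimes e\otimes\chi$ form an orthogonal decomposition of $\cF\ominus\cF'$, and some of them form one of $\cF_i\ominus\cF_i'$. Each is invariant for all $\pi_l(x_l)$, and these operators act on it as the tuple $(x')^{j,\vartheta}$ acts on $\cF_j'$.
\end{proof}

Now let $\mu_1,\dots,\mu_k$ be probability measures on $[-K,K]$. Let $a_i$ be multiplication by the variable on $L^2(\mu_i)$, with $\xi_i=1$, and set
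\begin{equation}\label{defT}
S=\sigma(T(a)),\qquad T_{i,\theta}=T_{i,\theta}(a),\qquad m_{i,\theta}(I)=n_{T_{i,\theta}}(I).
\end{equation}
Thus $S$ is the spectrum of $P$ evaluated at free variables with distributions $\mu_i$. We denote by $\nu_{i,\theta}$ the spectral measure of $T_{i,\theta}$ in the vector $\Omega$.

\begin{lemma}\label{inS}
If $\theta\in\supp\mu_i$, then $\sigma(T_{i,\theta})\subset S$. For every $\theta$, the set $\sigma(T_{i,\theta})\setminus S$ consists of isolated eigenvalues of finite multiplicity.
\end{lemma}

\begin{proof}
Identify $\cF$ with $\cF_i\otimes L^2(\mu_i)$ by detaching the last factor of a tensor if it belongs to $H_i^\circ$, and by appending $\xi_i$ otherwise. Then
\begin{equation}\label{dirint}
(\pi_1(a_1),\dots,\pi_k(a_k))=\int^\oplus a^{i,\theta}\,d\mu_i(\theta).
\end{equation}
The first assertion follows because $T_{i,\theta}$ is norm continuous in $\theta$. The second follows because finite rank perturbations preserve the essential spectrum.
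\end{proof}

The quantities $m_{i,\theta}$ and $\nu_{i,\theta}$ can be computed by subordination. Fix $s\in\supp\mu_i$. For $\zeta\notin S$, let $G_i(\zeta)\in M_n(\C)$ be the compression of $\mathcal L(\zeta,a^{i,s})^{-1}$ to $\C^n\otimes\Omega$. By \eqref{dirint}, this is the value at $s$ of the conditional expectation, onto the matrix-valued functions of $\pi_i(a_i)$, of the inverse of $\mathcal L(\zeta,\pi_1(a_1),\dots,\pi_k(a_k))$. In other words,
$$
G_i(\zeta)=(\omega_i(\zeta)-s\gamma_i)^{-1},
$$
where $\omega_i(\zeta)$ is the matrix subordination function of the $i$th variable at $\zeta e_{1,1}-\gamma_0$, continued meromorphically as in \cite[Section 5]{BBC}.

\begin{prop}\label{det}
For $t\in\R\setminus S$, the number $m_{i,\theta}(\{t\})$ is the order of $t$ as a zero of
\begin{equation}\label{H}
\det\big(I_n-(\theta-s)\gamma_iG_i(\zeta)\big)=\det\big[(\omega_i(\zeta)-\theta\gamma_i)(\omega_i(\zeta)-s\gamma_i)^{-1}\big].
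\end{equation}
The Cauchy transform of $\nu_{i,\theta}$ is the $(1,1)$ entry of
$$
(I_n-(\theta-s)G_i(\zeta)\gamma_i)^{-1}G_i(\zeta)=(\omega_i(\zeta)-\theta\gamma_i)^{-1}.
$$
\end{prop}

\begin{proof}
We have $\mathcal L(\zeta,a^{i,\theta})=\mathcal L(\zeta,a^{i,s})-(\theta-s)\gamma_i\otimes\Omega\Omega^*$. The second assertion is thus the resolvent identity, and \eqref{H} is the Fredholm determinant of $\mathcal L(\zeta,a^{i,\theta})\mathcal L(\zeta,a^{i,s})^{-1}$. By \eqref{lin}, this determinant is a nonzero constant multiple of $\det[(\zeta-T_{i,\theta})(\zeta-T_{i,s})^{-1}]$. Since $t\notin\sigma(T_{i,s})$, the first assertion is the Weinstein--Aronszajn formula \cite[Section IV.6]{Kato}.
\end{proof}

\section{Main results and example}

\begin{thm}\label{rigid}
In the general model \eqref{general}, for all $N\ge1$, $j\in\{1,\dots,N\}$, and $t\ge0$,
$$
\PP\left(|\lambda_j(Z)-\rho_j(z)|\ge\frac t{\sqrt N}\right)\le Ce^{-ct^2}.
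$$
Consequently, with probability at least $1-Ce^{-ct^2}$,
$$
\|Z\|\le\|z\|+\frac t{\sqrt N}\qquad\text{and}\qquad\max_j|\lambda_j(Z)-\rho_j(z)|\le\frac{C\sqrt{\log N}+t}{\sqrt N}.
$$
\end{thm}

We turn to outliers in the unitarily invariant model \eqref{invariant}, still for fixed $N$. Choose arbitrary finitely supported probability measures $\mu_i$ on $[-K,K]$ to represent the bulk of $A_i$, and use the notation \eqref{defT}. Set
\begin{equation}\label{Sigma}
\kappa=\max_i\|\mu_{A_i}-\mu_i\|,\quad\Theta_i=\supp\mu_{A_i}\setminus\supp\mu_i,\quad\Sigma=S\cup\bigcup_i\bigcup_{\theta\in\Theta_i}\sigma(T_{i,\theta}).
\end{equation}
For instance, if we declare at most $r<N$ eigenvalues of each $A_i$ to be spikes and let $\mu_i$ be the empirical distribution of the others, then $\kappa\le2r/N$. The predicted number of outliers in an interval $I$ disjoint from $S$ is
\begin{equation}\label{predicted}
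\mm_N(I)=\sum_i\sum_{l=1}^Nm_{i,\lambda_l(A_i)}(I).
\end{equation}
By Lemma \ref{inS}, only the eigenvalues outside $\supp\mu_i$ contribute to this sum.

\begin{thm}\label{outliers}
Suppose that $C\sqrt\kappa\le\eta\le1$, $\eta>0$, and let $I$ be a compact interval, disjoint from $S$, whose endpoints are at distance at least $\eta$ from $\Sigma$.

{\rm(1)} With probability at least $1-Ce^{-cN\eta^2}$, the matrix $Z$ has exactly $\mm_N(I)$ eigenvalues in $I$.

{\rm(2)} Let $\Pi_i=1_{\Theta_i}(Y_i)$ and $t\ge0$. With probability at least $1-Ce^{-cN\eta^2}-Ce^{-t^2}$, for all $i,j$,
$$
\Big\|\Pi_i1_I(Z)\Pi_j-\delta_{i,j}\sum_{\theta\in\Theta_i}\nu_{i,\theta}(I)\,1_{\{\theta\}}(Y_i)\Big\|\le\frac C\eta\Big(\sqrt\kappa+\frac t{\sqrt N}\Big).
$$
\end{thm}

When the number of spikes is bounded, $\eta$ may be a large multiple of $N^{-1/2}$. The theorem then applies to outliers whose distance to $S$ is as small as this.

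For the last result we let $N\to\infty$ and assume only that $A_i=A_{N,i}$ satisfies
\begin{equation}\label{weak}
\|A_{N,i}\|\le K,\qquad\mu_{A_{N,i}}\to\mu_i\ \text{weakly}.
\end{equation}
The objects \eqref{defT} and \eqref{predicted} now refer to the limit measures $\mu_i$. In the Wigner model, $\mu_2,\dots,\mu_k$ are standard semicircular, and the indices $i,j$ in \eqref{predicted}, \eqref{weak}, and in part (2) below take only the value $1$.

\begin{thm}\label{asymptotic}
Assume \eqref{weak}. The following hold in the unitarily invariant model and in the Wigner model.

{\rm(1)} Let $I,J$ be compact intervals such that $J\cap S=\varnothing$ and $I$ lies in the interior of $J$. Almost surely for large $N$,
$$
n_{Z_N}(I)\le\mm_N(J)\qquad\text{and}\qquad\mm_N(I)\le n_{Z_N}(J).
$$

{\rm(2)} Let $F_i$ be a closed set disjoint from $\supp\mu_i$ and let $\Pi_i=1_{F_i}(Y_i)$. Given a continuous function $f$, set $f_i(\theta)=\int f\,d\nu_{i,\theta}$. Almost surely,
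$$
\lim_{N\to\infty}\|\Pi_if(Z_N)\Pi_j-\delta_{i,j}f_i(Y_i)\Pi_i\|=0.
$$
\end{thm}

\begin{rem}
Under the hypotheses of \cite{BBC}, the eigenvalues close to $\supp\mu_i$ do not contribute to $\mm_N(J)$, by Lemma \ref{inS} and continuity in $\theta$. Hence $\mm_N$ eventually equals $m_{1,\theta_1}+\dots+m_{1,\theta_p}$ on $J$, where $\theta_1,\dots,\theta_p$ are the spikes. The multiplicities in \cite{BBC} are the orders of the zeros of \eqref{H}; see \cite[Section 9]{BBC}. Also, $\nu_{1,\theta}(\{t\})$ is the residue at $t$ of $[(\omega_1-\theta\gamma_1)^{-1}]_{1,1}$. Thus Theorem \ref{asymptotic} contains the descriptions of outliers and eigenvectors given in that paper.
\end{rem}

The following example shows that the rates are optimal. Let $N$ be even and $P=X_1+X_1X_2X_1$. Let $A_1=\Lambda\oplus0$, where $\Lambda=\diag(\theta_1,\dots,\theta_r)$, $\theta_j\in[1,2]$, and $r=o(N)$. Let $A_2$ have eigenvalues $\pm1$ and trace zero. For $\mu_1=\delta_0$ and $\mu_2=\mu_{A_2}$ we have $\kappa=2r/N$, $S=\{0\}$, and $T_{1,\theta}=\theta\Omega\Omega^*$, so a spike $\theta$ predicts one outlier at $\theta$.

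The actual outliers are distributed as the eigenvalues of $\Lambda+\Lambda V^*A_2V\Lambda$, where $V=\Gamma(\Gamma^*\Gamma)^{-1/2}$ and $\Gamma$ is an $N\times r$ matrix of independent complex Gaussians of variance $1/N$. Put $M=\Gamma^*A_2\Gamma$. In probability, $\|\Gamma^*\Gamma-I_r\|$ and $\|M\|$ are $O(\sqrt{r/N})$, and therefore $V^*A_2V=M+O(r/N)$.
\begin{itemize}
\item If $r=1$, then $\sqrt N(\lambda_1(Z)-\theta_1)$ has a nondegenerate Gaussian limit. Thus the scale and the Gaussian tail in Theorem \ref{rigid} are optimal.
\item If $r=\lfloor N^{1/5}\rfloor$ and $\theta_j=2-j/r$, perturbation theory for simple eigenvalues gives $\lambda_j(Z)=\theta_j+\theta_j^2M_{jj}+O(r^2/N)$, uniformly for $j\le r$. The variables $\sqrt NM_{jj}$ are independent and, by the Berry--Esseen theorem, within $O(N^{-1/2})$ of a standard Gaussian in Kolmogorov distance. Thus $\max_j|\lambda_j(Z)-d_j|\ge c\sqrt{\log N/N}$ with probability tending to one, for \emph{every} choice of deterministic numbers $d_j$.
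\item If $r\to\infty$ and $\Lambda=I_r$, then $\frac1r\Tr M^2\sim r/N$, so some outliers are at distance of order $\sqrt\kappa$ from $1$. Thus the condition $\eta\ge C\sqrt\kappa$ in Theorem \ref{outliers} is optimal up to the constant.
\end{itemize}

\section{Outline of the proofs}

In Section \ref{sec:exp} we deduce from Proposition \ref{factor} that the expected eigenvalue counting function of $Z$, smoothed at scale $\eta$, differs from that of the free model by $O(1/(N\eta^2))$. When $\eta$ is a large multiple of $N^{-1/2}$, this is a fraction of one eigenvalue. Section \ref{sec:free} is deterministic. There we compare the free model with a direct sum of the operators $T_{i,\theta}$, by slightly rotating the vectors $\xi_i$. These two results are combined with concentration of measure in Section \ref{sec:inv}. The Wigner model is reduced to the Gaussian case in Section \ref{sec:wig}.

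\section{Expectations of resolvents}\label{sec:exp}

We work in the general model. Let $Q$ be another polynomial in $U$, $A$, and their adjoints, not necessarily selfadjoint.

\begin{prop}\label{resolvent}
If $0<|\Im\zeta|\le1$, then
$$
\big|\E\Tr\big(Q(U,A)(\zeta-Z)^{-1}\big)-N\tau\big(Q(u,A)(\zeta-z)^{-1}\big)\big|\le\frac C{N|\Im\zeta|^3}.
$$
\end{prop}

\begin{proof}
Set $\eta=|\Im\zeta|$. For $t\in[0,1]$, consider the random elements of $\cM$
$$
W_l=U_le^{\ii th_l},\qquad R=(\zeta-P(W_1,\dots,W_k,A))^{-1}.
$$
For $t=0$ we have $W_l=U_l$. For $t=1$ and every value of $U$, the elements $W_l=U_lu_l$ are free Haar unitaries, free from $M_N$. It suffices therefore to bound the derivative in $t$ of $\E\tau(Q(W_1,\dots,W_k,A)R)$ by $CN^{-2}\eta^{-3}$.

By a \emph{word} we mean a scalar multiple of a product whose factors are $R$, the $W_l$, the matrices in $A$, and the adjoints of the last two kinds. Its \emph{order} is the number of factors $R$. All words below have length and coefficient bounded by $C$, and all sums have at most $C$ terms. A word of order $m$ thus has norm at most $C\eta^{-m}$. By Lemma \ref{size}, it has size at most $C$.

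Fix $l$, write $W=W_l$ and $h=h_l$, and view a word $F$ of order $m$ as a function $F(W)$ of the unitary $W$. The Leibniz rule and the formula for the derivative of an inverse show that, for skew-adjoint $X\in\cM$,
\begin{equation}\label{leibniz}
\frac{d}{d\eps}F(We^{\eps X})\Big|_{\eps=0}=\sum_\alpha F_\alpha'XF_\alpha''.
\end{equation}
Here $F_\alpha'$ and $F_\alpha''$ are words independent of $X$ whose orders add up to at most $m+1$. Taking $X=\ii h$, we see that the derivative in $t$ which we must estimate is a sum, over $l$, of terms $\E\tau(h_lF)$ with $F$ of order at most $2$. It remains to prove that
\begin{equation}\label{claim}
|\E\tau(hF)|\le CN^{-2}\eta^{-m-1}\quad\text{for words $F$ of order }m.
\end{equation}

We differentiate two invariance properties, a device familiar from \cite{Kargin,BBCF}. Let $V\in\mathrm U(N)$ and $B\in M_N$. There is a trace-preserving automorphism of $\cM$ which sends $h$ to $VhV^*$ and fixes $M_N$ and the $h_{l'}$ with $l'\ne l$. It sends $W$ to $(U_lV)e^{\ii th}V^*$, and $U_lV$ has the same law as $U_l$. Hence
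$$
\E\tau\big(VhV^*F(WV^*)B\big)
$$
does not depend on $V$. Differentiation at $V=I_N$ gives
$$
\E\tau\Big(\Big(XhF-hXF-\sum_\alpha hF_\alpha'XF_\alpha''\Big)B\Big)=0
$$
for skew-adjoint $X\in M_N$, and then for all $X\in M_N$ by linearity. Take $X=e_{p,q}$ and $B=e_{q,p}$, and sum over $p,q$, to obtain
\begin{equation}\label{SD1}
\E\tau(hF)=\E\,\bb(h,F)+\sum_\alpha\E\,\bb(hF_\alpha',F_\alpha'').
\end{equation}

Next, $VU_l$ has the same law as $U_l$, so $\E\tau(VWhF(VW)W^*V^*B)$ does not depend on $V$ either. Set $G=WhFW^*$. Since $e^{\eps X}W=We^{\eps W^*XW}$, formula \eqref{leibniz} yields
$$
\E\tau\Big(\Big(XG-GX+\sum_\alpha WhF_\alpha'W^*\,X\,WF_\alpha''W^*\Big)B\Big)=0.
$$
We sum as before. The first two terms cancel because $\bb(1,G)=\bb(G,1)$, and so
\begin{equation}\label{SD2}
\sum_\alpha\E\,\bb(WhF_\alpha'W^*,WF_\alpha''W^*)=0.
\end{equation}

Subtract \eqref{SD2} from \eqref{SD1}, and apply Proposition \ref{factor} for each value of $U$. Both $\bb(hF_\alpha',F_\alpha'')$ and $\bb(WhF_\alpha'W^*,WF_\alpha''W^*)$ are within $CN^{-2}\eta^{-m-1}$ of the same number $\tau(hF_\alpha')\tau(F_\alpha'')$. Moreover, $|\bb(h,F)|\le CN^{-2}\eta^{-m}$ because $\tau(h)=0$. This proves \eqref{claim}.
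\end{proof}

A \emph{smooth step} is a smooth function $\phi:\R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.

\begin{cor}\label{step}
Let $\phi$ be a smooth step and $f(x)=\phi((x-x_0)/\eta)$, where $x_0\in\R$ and $0<\eta\le1$. Then, with $C$ depending also on $\phi$,
$$
\big|\E\Tr(Q(U,A)f(Z))-N\tau(Q(u,A)f(z))\big|\le\frac C{N\eta^2}.
$$
\end{cor}

\begin{proof}
Denote the difference by $\Delta(f)$. Fix a smooth function $\chi$ supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. For $g\in C_c^\infty(\R)$ and $0<\delta\le1$, set
$$
\tilde g(x+\ii y)=\chi(y/\delta)\sum_{m=0}^3g^{(m)}(x)\frac{(\ii y)^m}{m!}.
$$
Then $|\bar\partial\tilde g|\le C|y|^3\sum_{m=0}^4\delta^{m-4}|g^{(m)}(x)|$, and $\bar\partial\tilde g=0$ for $|y|>\delta$. The Helffer--Sj\"ostrand formula $g(T)=\frac1\pi\int\bar\partial\tilde g(\zeta)(T-\zeta)^{-1}dx\,dy$ and Proposition \ref{resolvent} give
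\begin{equation}\label{HS}
|\Delta(g)|\le\frac CN\sum_{m=0}^4\delta^{m-3}\|g^{(m)}\|_{L^1}.
\end{equation}
Let $f_l(x)=\phi((x-x_0)/(2^l\eta))$, and choose $l_0\ge0$ with $2^{l_0}\eta\in(\frac12,1]$. For $l<l_0$, \eqref{HS} with $\delta=2^l\eta$ yields $|\Delta(f_l-f_{l+1})|\le C4^{-l}/(N\eta^2)$. After multiplication by a fixed cutoff equal to $1$ on the spectra, it also yields $|\Delta(f_{l_0})|\le C/N$. Add these estimates.
\end{proof}

\section{The free model}\label{sec:free}

Let $\mu_i,\mu_i'$ be probability measures on $[-K,K]$ such that each $\mu_i'-\mu_i$ is finitely supported. Let $a_1',\dots,a_k'$ be free with distributions $\mu_i'$, and set $z'=P(a')$. Define $\kappa,\Theta_i,\Sigma$ by \eqref{Sigma}, with $\mu_i'$ in place of $\mu_{A_i}$. For $f(x)=\int e^{\ii xy}\hat f(y)\,dy$ in $C_c^\infty(\R)$ we write $\|f\|_*=\|f\|_\infty+\int|y\hat f(y)|\,dy$, so that $\|f(T)-f(T')\|\le\|f\|_*\|T-T'\|$ for selfadjoint $T,T'$.

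\begin{prop}\label{free}
There is a constant $C_0\ge1$, depending only on $P$ and $K$, with the following properties.

{\rm(1)} $\sigma(z')\subset\Sigma^{C_0\sqrt\kappa}$.

{\rm(2)} If $I$ is a compact interval disjoint from $S$, with endpoints outside $\Sigma^{C_0\sqrt\kappa}$, then
$$
\mu_{z'}(I)=\sum_i\sum_{\theta\in\Theta_i}\mu_i'(\{\theta\})\,m_{i,\theta}(I).
$$

{\rm(3)} If $p_i=1_{\Theta_i}(a_i')$ and $f\in C_c^\infty(\R)$, then
$$
\Big\|p_if(z')p_j-\delta_{i,j}\sum_{\theta\in\Theta_i}\Big(\int f\,d\nu_{i,\theta}\Big)1_{\{\theta\}}(a_i')\Big\|\le C_0\sqrt\kappa\,\|f\|_*.
$$
\end{prop}

\begin{proof}
Let $x_i$ be multiplication by the variable on $H_i=L^2(\mu_i+\mu_i')$. For $t\in[0,1]$, let $\xi_i^t\in H_i$ be the square root of the density of $\mu_i^t=(1-t)\mu_i+t\mu_i'$. Then
$$
\|\xi_i^t-\xi_i^0\|^2\le\|\mu_i^t-\mu_i\|\le\kappa.
$$
Let $v_i^t$ be the rotation in the span of these two vectors which sends $\xi_i^0$ to $\xi_i^t$. It is continuous in $t$, and $\|v_i^t-1\|\le\sqrt\kappa$. We take $\xi_i^0$ as distinguished vector and set $x_i^t=(v_i^t)^*x_iv_i^t$, an operator with distribution $\mu_i^t$. For bounded functions $g$,
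\begin{equation}\label{rot}
\|g(x_i^t)-g(x_i)\|\le2\sqrt\kappa\,\|g\|_\infty.
\end{equation}
The restriction of $(\pi_i(x_i^1))_i$ to the cyclic subspace of $\Omega$ is a realization of $a'$.

Apply Lemma \ref{decomp} to $x$, with $H_i'\cong L^2(\mu_i)$ the cyclic subspace of $\xi_i^0$. The space $H_i''$ is finite dimensional, and the eigenvalues of $x_i''$ belong to $\Theta_i\cup\supp\mu_i$. By Lemma \ref{inS}, the spectra of $T(x)$ and of $T_{i,\theta}(x)$, for $\theta\in\Theta_i\cup\supp\mu_i$, are contained in $\Sigma$. For these $\theta$ and all $t$, \eqref{rot} then gives
\begin{equation}\label{gap}
\sigma(T(x^t))\cup\sigma(T_{i,\theta}(x^t))\subset\Sigma^{C_0\sqrt\kappa}.
\end{equation}
This proves (1).

Since $1_{\Theta_i}(x_i)\xi_i^0=0$, the range of $\pi_i(1_{\Theta_i}(x_i))$ is spanned by the basis tensors $e\otimes\chi$ with $e\in H_i''$, $x_ie=\theta e$, $\theta\in\Theta_i$. In the decomposition of Lemma \ref{decomp}, these tensors belong to distinct summands, and each is the vector $\Omega$ of a copy of $T_{i,\theta}$. Thus the operator in (3) is zero when $a'$ is replaced by $(\pi_i(x_i))_i$. Passing from $x$ to $x^1$ by \eqref{rot}, we obtain (3).

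For (2), let $\tau_t$ be the joint distribution of free variables with laws $\mu_i^t$, and fix $s_i\in\supp\mu_i$. We claim that, for every polynomial $Q$,
\begin{equation}\label{inf}
\frac d{dt}\tau_t(Q)=\sum_i\int\Tr\big[Q((x^t)^{i,\theta})-Q((x^t)^{i,s_i})\big]\,d(\mu_i'-\mu_i)(\theta).
\end{equation}
This is a form of infinitesimal freeness \cite{BSh,Sh}, which we verify directly. The operators in brackets have finite rank. Both sides vanish on commutators, and they agree on polynomials in one variable. Modulo commutators and such polynomials, every $Q$ is a linear combination of products
$$
q_1(X_{i_1})\cdots q_m(X_{i_m}),\qquad m\ge2,\quad i_1\ne i_2\ne\cdots\ne i_m\ne i_1,\quad\int q_l\,d\mu_{i_l}^t=0.
$$
We show that both sides vanish on such a product. On the left, write each $q_l$ as the sum of a polynomial centered for $\mu_{i_l}^{t'}$ and a constant of order $t'-t$. By freeness and traciality, the terms with at most one constant are annihilated by $\tau_{t'}$. Hence $\tau_{t'}(Q)=O((t'-t)^2)$. On the right, a telescoping sum expresses the trace as a combination of the numbers
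$$
\langle q_{l+1}\cdots q_m\,q_1\cdots q_{l-1}\Omega,\Omega\rangle,\qquad i_l=i,
$$
where each factor is evaluated at one of the two tuples. This product is alternating and centered, and the index of its rightmost factor is not $i$. It therefore sends $\Omega$ to a tensor of length $m-1\ge1$. This proves \eqref{inf}.

Apply \eqref{inf} to the powers of $P$ and integrate in $t$. For large $|\zeta|$, and $f(y)=(\zeta-y)^{-1}$, we get
\begin{multline}\label{integrated}
\int f\,d\mu_{z'}-\langle f(T(a))\Omega,\Omega\rangle\\
=\int_0^1\sum_i\int\Tr\big[f(T_{i,\theta}(x^t))-f(T_{i,s_i}(x^t))\big]\,d(\mu_i'-\mu_i)(\theta)\,dt.
\end{multline}
The difference of resolvents has bounded rank. By \eqref{gap}, it is continuous in $t$ and analytic in $\zeta\notin\Sigma^{C_0\sqrt\kappa}$ for the trace norm. Thus \eqref{integrated} holds for all such $\zeta$, and integration over the circle with diameter $I$ shows that it holds for $f=1_I$. In this case the bracket is a trace class difference of two orthogonal projections, so its trace is an integer \cite{ASS}. This integer is continuous in $t$, hence constant. At $t=0$ it equals $m_{i,\theta}(I)-m_{i,s_i}(I)$, by Lemma \ref{decomp}. Since $1_I(T(a))=0$ and $m_{i,\theta}(I)=0$ for $\theta\in\supp\mu_i$, assertion (2) follows.
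\end{proof}

\section{The unitarily invariant model}\label{sec:inv}

\begin{proof}[Proof of Theorem \ref{rigid}]
Fix a smooth step $\phi$. Taylor's formula for the nonnegative function $1-\phi$ gives $c_0(\phi')^2\le1-\phi$, with $c_0=1/(2\|\phi''\|_\infty)$. Hence $\psi=\phi+c_0(\phi')^2$ is also a smooth step. Let $\eta=C_1/\sqrt N$, where $C_1$ is a large constant. We may assume that $\eta\le1$, because $\|Z\|$ and $\|z\|$ are bounded. Set
$$
\Xi=\Tr\phi\Big(\frac{Z-\rho_j}\eta\Big),\qquad v=\E\Tr\Big[\phi'\Big(\frac{Z-\rho_j}\eta\Big)^2\Big].
$$
Corollary \ref{step} for $\psi$, together with \eqref{quantile}, shows that for large $C_1$
$$
\E\,\Xi+c_0v\le N\mu_z((\rho_j,\infty))+\frac C{C_1^2}\le j-\frac14.
$$
The map $U\mapsto Z$ is $C$-Lipschitz in the Hilbert--Schmidt norm, so \eqref{conc} gives $\Var\Xi\le Cv/(N\eta^2)=Cv/C_1^2$. If $\lambda_j(Z)\ge\rho_j+\eta$, then $\Xi\ge j$. By Chebyshev's inequality,
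$$
\PP(\lambda_j(Z)\ge\rho_j+\eta)\le\frac{Cv}{C_1^2(\frac14+c_0v)^2}\le\frac C{c_0C_1^2}\le\frac14
$$
for large $C_1$. The second inequality in \eqref{quantile} allows us to repeat the argument with $-P$, $N+1-j$, and $-\rho_j$ in place of $P$, $j$, and $\rho_j$. Therefore $|\lambda_j(Z)-\rho_j|\le\eta$ with probability at least $\frac12$.

The eigenvalue $\lambda_j(Z)$ is a $C$-Lipschitz function of $U$. The tail bound in \eqref{conc} now implies first that $|\E\lambda_j(Z)-\rho_j|\le C/\sqrt N$, and then the desired inequality. The two consequences follow by taking $j\in\{1,N\}$ and by a union bound over all $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{outliers}]
Write $I=[\alpha,\beta]$ and assume that $\eta\ge2C_0\sqrt\kappa$. Apply Proposition \ref{free} with $a_i'=u_iA_iu_i^*$. Then $\sigma(z)$ is at distance at least $\eta/2$ from $\alpha$ and $\beta$, and $N\mu_z(I)=\mm_N(I)$. By \eqref{count}, exactly $\mm_N(I)$ quantiles belong to $I$. Apply Theorem \ref{rigid} to the at most four indices at which the sequence $(\rho_j)$ passes $\alpha$ or $\beta$. With probability at least $1-Ce^{-cN\eta^2}$, we find that $n_Z(I)=\mm_N(I)$ and that $Z$ has no eigenvalue within $\eta/4$ of $\alpha$ or $\beta$. This proves (1).

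For (2) we may assume that $\Pi_i$ and $\Pi_j$ are not zero. Their ranks are at most $N\kappa$, and so $\kappa\ge1/N$. Let
$$
f(x)=\phi(4(x-\alpha)/\eta)-\phi(4(x-\beta)/\eta).
$$
Then $\|f\|_*\le C/\eta$, $f=1_I$ on $\Sigma$, and $f(Z)=1_I(Z)$ on the event just described. It is enough to estimate $\|M-M_0\|$, where
$$
M=1_{\Theta_i}(A_i)U_i^*f(Z)U_j1_{\Theta_j}(A_j),\qquad M_0=\delta_{i,j}\sum_{\theta\in\Theta_i}\nu_{i,\theta}(I)1_{\{\theta\}}(A_i).
$$
Let $v,w$ be unit vectors in the ranges of $1_{\Theta_i}(A_i)$ and $1_{\Theta_j}(A_j)$. Then $v^*Mw=\Tr(U_jwv^*U_i^*f(Z))$. We adjoin $wv^*$ to the deterministic matrices and use Corollary \ref{step}. It shows that $\E[v^*Mw]$ is within $C/(N\eta^2)\le C\sqrt\kappa/\eta$ of
$$
N\tau(u_jwv^*u_i^*f(z))=v^*\,\cE[u_i^*p_if(z)p_ju_j]\,w.
$$
By Proposition \ref{free}(3), this number is within $C\sqrt\kappa/\eta$ of $v^*M_0w$. Thus $\|\E M-M_0\|\le C\sqrt\kappa/\eta$.

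Finally, $v^*Mw$ is a $(C/\eta)$-Lipschitz function of $U$. The norm of $M-\E M$ is at most twice the maximum of $|v^*(M-\E M)w|$ over $\frac14$-nets of the two unit spheres, and these nets can be chosen with at most $9^{2N\kappa}$ points each. By \eqref{conc} and a union bound, $\|M-\E M\|\le C(\sqrt{N\kappa}+t)/(\eta\sqrt N)$ with probability at least $1-Ce^{-t^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asymptotic} for the unitarily invariant model]
Given $\delta>0$, choose a step function $g:[-K,K]\to[-K,K]$ with $|g(x)-x|\le\delta$, whose finitely many discontinuities are not atoms of any $\mu_i$. A tilde will indicate that $A_{N,i}$ is replaced by $g(A_{N,i})$ and $\mu_i$ by its image under $g$. By \eqref{weak}, $\tilde\kappa\to0$.

Apply Lemma \ref{decomp} to the operators $g(a_i)$ on $L^2(\mu_i)$, with $H_i'\cong L^2(\tilde\mu_i)$ the cyclic subspace of $1$. The eigenvalues of $g(a_i)$ belong to $\supp\tilde\mu_i$. By Lemma \ref{inS},
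$$
T_{i,g(\theta)}(g(a))=\tilde T_{i,g(\theta)}\oplus T'',\qquad\sigma(T'')\subset\tilde S\subset\sigma(T(g(a))).
$$
With $\eps=C\delta$, we also have
\begin{equation}\label{close}
\|T_{i,g(\theta)}(g(a))-T_{i,\theta}\|\le\eps,\qquad\tilde S\subset S^\eps,\qquad\|\tilde Z_N-Z_N\|\le\eps.
\end{equation}

To prove (1), take $\delta$ so small that $I^{3\eps}\subset J$ and $J\cap S^\eps=\varnothing$. There are only finitely many operators $\tilde T_{i,g(\theta)}$, and their spectra meet $J$ in a finite set. Choose a compact interval $I_0$ with $I^\eps\subset I_0\subset I^{2\eps}$ whose endpoints avoid this set. Theorem \ref{outliers}(1), with a fixed $\eta$, and the Borel--Cantelli lemma show that almost surely for large $N$,
\begin{equation}\label{exact}
n_{\tilde Z_N}(I_0)=\tilde\mm_N(I_0).
\end{equation}
By \eqref{weyl} and \eqref{close}, the left side lies between $n_{Z_N}(I)$ and $n_{Z_N}(J)$, and the right side lies between $\mm_N(I)$ and $\mm_N(J)$. This proves (1).

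In (2) we may assume, by uniform approximation, that $f$ is a polynomial. The matrix $\Delta_N$ in the statement is then a fixed polynomial in $U$, $U^*$, and the bounded deterministic matrices $A_{N,l}$, $1_{F_l}(A_{N,l})$, $f_l(A_{N,l})$. Let $d_N$ be the value of this polynomial with $u$ in place of $U$. In $d_N$, replace $z_N$ by $\tilde z_N$ and $f_i$ by $\tilde f_i\circ g$, while keeping the two projections. By \eqref{close} and its analogue for $z_N$, the change has norm $O(\delta)$. For small $\delta$, the set $g(F_l\cap[-K,K])$ is disjoint from $\supp\tilde\mu_l$, so the projections are dominated by $\tilde p_i$ and $\tilde p_j$. The modified operator is therefore a compression of the one in Proposition \ref{free}(3), for a cutoff of $f$, and its norm tends to zero. As $\delta$ is arbitrary, $\|d_N\|\to0$. Theorem \ref{rigid} for $\Delta_N^*\Delta_N$, with $t=N^{1/4}$, now gives $\|\Delta_N\|\to0$ almost surely.
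\end{proof}

\section{The Wigner model}\label{sec:wig}

We complete the proof of Theorem \ref{asymptotic}. Let $b_2,\dots,b_k$ be a semicircular system free from $M_N$. We follow the preceding proof, applying $g$ to the first variable only, so that
$$
\tilde Z_N=P(g(A_{N,1}),Y_2,\dots,Y_k),\qquad\tilde z_N=P(g(A_{N,1}),b_2,\dots,b_k).
$$
Proposition \ref{free} applies to $\tilde z_N$, with $\mu_i'=\mu_i$ for $i\ge2$. The estimates \eqref{close} hold almost surely for large $N$, by the norm bound in Theorem \ref{BCthm}.

For part (2), the proof that $\|d_N\|\to0$ is unchanged. Almost surely, $\|\Delta_N\|^2$ is eventually bounded by a constant $C$. Theorem \ref{BCthm}, applied to $\Delta_N^*\Delta_N$ and the intervals $[1/m,C]$, shows that $\|\Delta_N\|\to0$.

For part (1), only \eqref{exact} needs a new proof. By Proposition \ref{free} and \eqref{count}, there is $\eta>0$ such that, for large $N$, the endpoints of $I_0$ are at distance at least $2\eta$ from $\sigma(\tilde z_N)$, and exactly $\tilde\mm_N(I_0)$ quantiles of $\tilde z_N$ belong to $I_0$. We use a deformation argument, in the spirit of the proof of exact separation in \cite{BS}.

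Let $Y_2^{\rm g},\dots,Y_k^{\rm g}$ be independent normalized Gaussian Wigner matrices, independent of the $Y_i$. For $\varphi\in[0,\pi/2]$, let $\tilde Z_N(\varphi)$ be obtained from $\tilde Z_N$ by replacing $Y_i$ with
$$
Y_i\cos\varphi+Y_i^{\rm g}\sin\varphi,\qquad i\ge2.
$$
These matrices again satisfy (X1)--(X3). Almost surely for large $N$, the map $\varphi\mapsto\tilde Z_N(\varphi)$ is $C$-Lipschitz. Apply Theorem \ref{BCthm} to the $\eta$-neighborhoods of the endpoints of $I_0$, for $\varphi$ in a sufficiently fine finite grid. It follows that, almost surely for large $N$, no eigenvalue of $\tilde Z_N(\varphi)$ meets these endpoints for any $\varphi$. Hence $\tilde Z_N$ and $\tilde Z_N(\pi/2)$ have the same number of eigenvalues in $I_0$.

Write $Y_i^{\rm g}=U_i\Lambda_iU_i^*$, where the $U_i$ are independent Haar unitaries and $\Lambda_i$ is diagonal with decreasing entries. Let $\Lambda=\diag(\rho_1(b_2),\dots,\rho_N(b_2))$. The semicircle law and the norm bound imply that $\|\Lambda_i-\Lambda\|\to0$ almost surely. The free model of
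$$
P(g(A_{N,1}),U_2\Lambda U_2^*,\dots,U_k\Lambda U_k^*)
$$
has the distribution of $P(g(A_{N,1}),q_N(b_2),\dots,q_N(b_k))$, for step functions $q_N$ which converge uniformly to the identity on $[-2,2]$. Theorem \ref{rigid} and the Lipschitz property of quantiles therefore give
$$
\max_j|\lambda_j(\tilde Z_N(\pi/2))-\rho_j(\tilde z_N)|\to0\quad\text{almost surely}.
$$
Thus $\tilde Z_N(\pi/2)$ eventually has exactly $\tilde\mm_N(I_0)$ eigenvalues in $I_0$. This proves \eqref{exact} and the theorem.\qed

\end{document}
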